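\documentclass[]{article}

\usepackage{amssymb,amsmath,amsthm,amscd,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Cfp}{\mathcal{C}^{\mathrm{fp}}}
\newcommand{\lmod}{\hbox{-}\mathrm{mod}}
\newcommand{\lMod}{\hbox{-}\mathrm{Mod}}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\Ex}{\mathrm{Ex}}
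\newcommand{\ABEX}{\mathbb{ABEX}}
\newcommand{\DEF}{\mathbb{DEF}}

\begin{document}

\title{A short proof of the 2-category anti-equivalence between $\ABEX^{\otimes}$ and $\DEF^{\otimes}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wagstaffe's anti-equivalence between skeletally small abelian categories with an exact symmetric tensor product and fp-hom-closed definable categories satisfying the exactness criterion. The main step is one kernel computation, which identifies the exactness criterion with the classical test for flatness on finitely generated ideals.

The computation applies to one object at a time. As a by-product, the objects satisfying the criterion form an fp-hom-closed definable subcategory.
\end{abstract}

\section{Introduction}

Prest and Rajani showed in \cite{PR10} that a definable additive category $\D$ and its abelian category of functors $\fun(\D)$ determine one another, and that this gives an anti-equivalence between 2-categories $\DEF$ and $\ABEX$. In \cite{W20}, Wagstaffe proves a monoidal version. Here $\D$ lies in a finitely accessible category $\cC$ with a closed symmetric monoidal structure and is subject to two conditions. The first, that $\D$ is fp-hom-closed, allows Day convolution product to pass from $\Cfp\lmod$ to its quotient $\fun(\D)$. The second, a factorisation property called the exactness criterion, makes the resulting tensor product exact. The theorem also appears in the thesis \cite{W23} and is described in the survey \cite{P24}. We know of no earlier proof other than Wagstaffe's, and our comparisons and numbered references are to the version in \cite{W20}.

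That proof has four substantial parts. It matches fp-hom-closed definable subcategories with Serre tensor-ideals (\cite{W20}, Theorem 3.8). It constructs a left adjoint to tensoring with a representable functor (\cite{W20}, Lemma 3.9). It relates the exactness criterion to exactness of the tensor product by two separate diagram chases (\cite{W20}, Propositions 3.11 and 3.12). Finally, it shows that the exact functors on an object of $\ABEX^\otimes$ form an fp-hom-closed subcategory, by a two-stage argument which passes through the equivalence of Prest and Rajani (\cite{W20}, Theorem 3.15).

In Section \ref{sec main} we prove the same theorem by fixing an object $X\in\cC$ and studying the right exact functors $G\mapsto(F\otimes G)(X)$ on $\Cfp\lmod$. Such a functor is exact as soon as it preserves inclusions into representables. The kernel that it produces from such an inclusion can be read off directly, and the exactness criterion says precisely that this kernel is zero (Proposition \ref{prop key}). This replaces both diagram chases. The left adjoint and the tensor-ideal correspondence are not needed, and the fourth part becomes the one-line formula (\ref{eq hom}). The results we quote are background results which \cite{W20} also uses: the non-monoidal theory of \cite{PR10} and \cite{P11}, basic properties of Serre quotients, and the two constructions of Day needed to state the theorem. No result of \cite{W20} is assumed.

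The model for Proposition \ref{prop key} is the classical fact that a quotient $M/N$ of a flat right module is flat if and only if $N\cap MI=NI$ for all finitely generated left ideals $I$ (\cite{Bou}, Chapter I, \S 2). From \cite{W20} we keep the construction of the tensor product on $\fun(\D)$ by localisation, the isomorphism in Lemma \ref{lem rep} (with a shorter proof), the use of the double Yoneda embedding in Proposition \ref{prop Ex}, and the outline of the formal last step. For free abelian categories, the tensor product, the flatness of representables and the passage to quotients were studied earlier by Barbieri-Viale, Huber and Prest (\cite{BHP20}, Section 1).

Sections \ref{sec without} and \ref{sec example}, which are not part of the proof, contain two quick consequences and an example.

\section{Preliminaries}

\subsection{Day convolution product}\label{sec Day}

\begin{notation}
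We write $(A,B)$ for the group of morphisms from $A$ to $B$. For a skeletally small additive category $\mathcal{A}$, let $\mathcal{A}\lMod$ be the category of additive functors $\mathcal{A}\to\Ab$ and let $\mathcal{A}\lmod$ be its full subcategory of finitely presented objects. These are the functors $F_f$ defined by exact sequences
\[(B,-)\xrightarrow{(f,-)}(A,-)\to F_f\to 0,\]
for $f:A\to B$ in $\mathcal{A}$.

As in \cite{W20}, a functor is called \textbf{monoidal} if it admits a strong monoidal structure. This property is preserved by composition, by natural isomorphism and, for an equivalence, by passing to a quasi-inverse.
\end{notation}

\begin{theorem}\label{thm Day} (\cite{D70}, Theorems 3.3 and 3.6; see also \cite{IK86})
Let $\mathcal{A}$ be a skeletally small additive category with an additive symmetric monoidal structure. Day convolution product is an additive closed symmetric monoidal structure on $\mathcal{A}\lMod$ for which the Yoneda embedding $\mathcal{A}^{\mathrm{op}}\to\mathcal{A}\lMod$ is symmetric monoidal.
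\end{theorem}

We identify $(A,-)\otimes(U,-)$ with $(A\otimes U,-)$. Being closed, the tensor product preserves cokernels in each variable. Hence $F_f\otimes(U,-)\cong F_{f\otimes U}$, and $\mathcal{A}\lmod$ is a monoidal subcategory of $\mathcal{A}\lMod$.

\begin{theorem}\label{thm loc} (\cite{D73}, Corollary 1.4)
Let $\Sigma$ be a class of morphisms in a skeletally small symmetric monoidal category $\mathcal{M}$, such that $F\otimes s\in\Sigma$ for all $F\in\mathcal{M}$ and $s\in\Sigma$. Then the symmetric monoidal structure descends to $\mathcal{M}[\Sigma^{-1}]$, and the localisation functor is symmetric monoidal.
\end{theorem}

\subsection{Definable subcategories of finitely accessible categories}\label{sec def}

We use \cite{P11} as a general reference for this subsection. An additive category $\cC$ with direct limits is \textbf{finitely accessible} if its full subcategory $\Cfp$ of finitely presented objects is skeletally small and each object of $\cC$ is a direct limit of objects of $\Cfp$. Suppose that $\cC$ is finitely accessible and has products. Then $\Cfp\lmod$ is abelian, with kernels and cokernels computed pointwise (\cite{P11}, Theorem 6.1).

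\begin{notation}
Each $F\in\Cfp\lmod$ has an essentially unique extension to $\cC$ which preserves direct limits, and we denote this by $F$ as well. So $F(X)=\varinjlim F(X_i)$ if $X=\varinjlim X_i$ with $X_i\in\Cfp$. The value of $(A,-)$ at $X$ is $(A,X)$. Since direct limits are exact in $\Ab$, \emph{evaluation at any $X\in\cC$ is an exact functor $\Cfp\lmod\to\Ab$.}
\end{notation}

A full subcategory $\D\subseteq\cC$ is \textbf{definable} if it is closed under products, direct limits and pure subobjects, or equivalently if it consists of the common zeros of a set of functors in $\Cfp\lmod$. Let $\fun(\D)$ be the category of additive functors $\D\to\Ab$ which preserve products and direct limits. It is abelian, again with pointwise kernels and cokernels.

\begin{theorem}\label{thm quotient} (\cite{P11}, Theorem 12.10)
Let $\D\subseteq\cC$ be definable and let $\mathsf{S}\subseteq\Cfp\lmod$ be the Serre subcategory of functors vanishing on $\D$. The exact functor
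\[q:\Cfp\lmod\to\fun(\D),\qquad F\mapsto F|_{\D},\]
induces an equivalence $\Cfp\lmod/\mathsf{S}\simeq\fun(\D)$.
\end{theorem}

So $q$ has the following two properties of Serre quotients (\cite{G62}, Chapter III, \S1).
\begin{enumerate}[label=(Q\arabic*)]
\item Up to equivalence, $q$ is the localisation at the class $\Sigma$ of morphisms with kernel and cokernel in $\mathsf{S}$. These are the morphisms $s$ such that $s_X$ is invertible for all $X\in\D$.
\item Each object of $\fun(\D)$, and each short exact sequence in $\fun(\D)$, is isomorphic to the image under $q$ of one in $\Cfp\lmod$.
\end{enumerate}

The 2-category $\ABEX$ consists of skeletally small abelian categories, exact functors and natural transformations. The 2-category $\DEF$ consists of definable categories, additive functors preserving products and direct limits, and natural transformations. For $\A\in\ABEX$, the exact functors $\A\to\Ab$ form a definable subcategory $\Ex(\A,\Ab)$ of $\A\lMod$.

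\begin{theorem}\label{thm PR} (\cite{PR10}, Theorems 2.2 and 2.3)
The contravariant 2-functors $\Ex(-,\Ab)$ and $\fun$, acting on morphisms and 2-morphisms by precomposition, form an anti-equivalence between $\ABEX$ and $\DEF$. More precisely, the 2-natural evaluation functors
\[\epsilon_{\A}:\A\to\fun(\Ex(\A,\Ab)),\qquad \epsilon_{\D}:\D\to\Ex(\fun(\D),\Ab),\]
given by $\epsilon_\A(A)(E)=E(A)$ and $\epsilon_\D(X)(F)=F(X)$, are equivalences.
\end{theorem}

We write $H^*$ for precomposition with a morphism $H$ of $\ABEX$, and $I_0$ for precomposition with a morphism $I$ of $\DEF$.

\subsection{The 2-categories $\DEF^{\otimes}$ and $\ABEX^{\otimes}$}

The following definitions are Wagstaffe's (\cite{W20}, Section 2.4), except that we also apply the exactness criterion to single objects.

\begin{assumption}\label{ass}
The category $\cC$ is finitely accessible, has products, and carries an additive closed symmetric monoidal structure $\otimes$ for which $\Cfp$ is a monoidal subcategory. We write $\hom$ for its internal hom-functor and equip $\Cfp\lmod$ with Day convolution product.
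\end{assumption}

\begin{notation}
For $X\in\cC$ and a morphism $k:S\to S'$ in $\Cfp$, let $[k]_X\subseteq(S,X)$ be the subgroup of morphisms which factor through $k$.
\end{notation}

\begin{definition}\label{def criterion}
Let $\cC$ be as in Assumption \ref{ass}. An object $X\in\cC$ satisfies the \textbf{exactness criterion} if
\[[f\otimes U]_X\cap[A\otimes g]_X=[f\otimes g]_X\]
for all $f:A\to B$ and $g:U\to V$ in $\Cfp$. (The inclusion $\supseteq$ always holds.) A definable subcategory $\D\subseteq\cC$ satisfies the criterion if all its objects do. It is \textbf{fp-hom-closed} if $\hom(A,X)\in\D$ whenever $A\in\Cfp$ and $X\in\D$.
\end{definition}

\begin{definition}
An object of $\ABEX^\otimes$ is an object of $\ABEX$ with an additive symmetric monoidal structure that is exact in both variables. The morphisms are the exact monoidal functors.

An object of $\DEF^\otimes$ is a triple $(\D,\cC,\otimes)$, where $(\cC,\otimes)$ is as in Assumption \ref{ass} and $\D\subseteq\cC$ is definable, is fp-hom-closed and satisfies the exactness criterion. The morphisms are those $I:\D\to\D'$ in $\DEF$ for which $I_0:\fun(\D')\to\fun(\D)$ is monoidal, for the structures constructed in Proposition \ref{prop descent} below.

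In both 2-categories, all natural transformations are 2-morphisms.
\end{definition}

\section{The 2-category anti-equivalence}\label{sec main}

Our aim is the following result, which is (\cite{W20}, Theorem 3.1).

\begin{theorem}\label{thm main}
The 2-categories $\ABEX^\otimes$ and $\DEF^\otimes$ are anti-equivalent, by contravariant 2-functors which act on objects as
\[\theta:(\D,\cC,\otimes)\mapsto\fun(\D),\qquad \xi:\A\mapsto(\Ex(\A,\Ab),\A\lMod,\otimes).\]
Here $\A\lMod$ carries Day convolution product, and $\fun(\D)$ carries the monoidal structure induced along $q$ by Day convolution product on $\Cfp\lmod$.
\end{theorem}

We treat $\theta$ first, then $\xi$, and then check that the two are mutually inverse.

\subsection{The 2-functor $\theta:\DEF^{\otimes}\to\ABEX^{\otimes}$}

Throughout this subsection $\cC$ is as in Assumption \ref{ass}. We begin with tensoring by a representable functor (compare \cite{W20}, Lemmas 3.3 and 3.4).

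\begin{lemma}\label{lem rep}
For $A\in\Cfp$ and $X\in\cC$ there is an isomorphism
\[((A,-)\otimes G)(X)\cong G(\hom(A,X)),\]
natural in $G\in\Cfp\lmod$. In particular, the left hand side is exact in $G$.
\end{lemma}

\begin{proof}
For $G=(U,-)$ take the adjunction isomorphism $(A\otimes U,X)\cong(U,\hom(A,X))$, which is natural in $U$. Both sides are right exact in $G$, so projective presentations by representables extend this to a natural isomorphism on $\Cfp\lmod$. The right hand side is evaluation at an object of $\cC$, so it is exact.
\end{proof}

Next comes the main step.

\begin{prop}\label{prop key}
An object $X\in\cC$ satisfies the exactness criterion if and only if the functor $(F\otimes-)(X):\Cfp\lmod\to\Ab$ is exact for every $F\in\Cfp\lmod$.
\end{prop}

\begin{proof}
Fix $f:A\to B$ in $\Cfp$ and let $T$ be the right exact functor $(F_f\otimes-)(X)$. For $g:U\to V$ in $\Cfp$, let $K_g\subseteq(U,-)$ be the image of $(g,-)$.

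First, $T$ is exact if and only if $T(K_g)\to T((U,-))$ is injective for every $g$. Necessity is clear. For sufficiency, write a given monomorphism of $\Cfp\lmod$ as $K/L\to(U,-)/L$, with $L\subseteq K\subseteq(U,-)$ in $\Cfp\lmod$. As $K$ is a quotient of a representable, $K=K_g$ for some $g$ by the Yoneda lemma. So $T(K)\to T((U,-))$ is injective, and it remains so when both groups are divided by the image of $T(L)$. By right exactness, the resulting map is $T(K/L)\to T((U,-)/L)$.

Now we compute the kernel of $T(K_g)\to T((U,-))$. By Lemma \ref{lem rep} the functor $((A,-)\otimes-)(X)$ preserves images, so it takes $K_g\subseteq(U,-)$ to $[A\otimes g]_X\subseteq(A\otimes U,X)$. The same holds with $B$ in place of $A$. The presentation of $F_f$ therefore gives a commutative diagram with exact rows, whose first two vertical maps are inclusions.
\[
\begin{CD}
{[B\otimes g]_X} @>>> {[A\otimes g]_X} @>>> T(K_g) @>>> 0\\
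@VVV @VVV @VVV\\
(B\otimes U,X) @>{-\circ(f\otimes U)}>> (A\otimes U,X) @>>> T((U,-)) @>>> 0
\end{CD}
\]
The bottom left map has image $[f\otimes U]_X$. The top left map has image $[f\otimes g]_X$, because $(B\otimes g)\circ(f\otimes U)=f\otimes g$. Hence
\begin{equation}\label{eq kernel}
\ker\big(T(K_g)\to T((U,-))\big)\cong\frac{[f\otimes U]_X\cap[A\otimes g]_X}{[f\otimes g]_X}.
\end{equation}
The exactness criterion is the vanishing of this group for all $f$ and $g$.
\end{proof}

We can now pass to $\fun(\D)$.

\begin{prop}\label{prop descent}
Let $\D\subseteq\cC$ be an fp-hom-closed definable subcategory. Day convolution product descends to an additive symmetric monoidal structure on $\fun(\D)$ for which $q$ is symmetric monoidal. This structure is exact in both variables if and only if $\D$ satisfies the exactness criterion.
\end{prop}

\begin{proof}
Let $s\in\Sigma$ and $X\in\D$. For $A\in\Cfp$, Lemma \ref{lem rep} identifies $((A,-)\otimes s)_X$ with $s_{\hom(A,X)}$, which is invertible since $\hom(A,X)\in\D$. For $f:A\to B$ in $\Cfp$, the map $(F_f\otimes s)_X$ is induced on cokernels by the isomorphisms $((B,-)\otimes s)_X$ and $((A,-)\otimes s)_X$, so it is invertible too. Thus $F_f\otimes s\in\Sigma$, and the symmetric monoidal structure descends by (Q1) and Theorem \ref{thm loc}.

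For $F\in\Cfp\lmod$ we now have $qF\otimes q(-)\cong q(F\otimes-)$. As $q$ is additive and essentially surjective, $qF\otimes-$ preserves finite direct sums and so is additive. By (Q2) and the exactness of $q$, it is exact if and only if $q(F\otimes-)$ is exact, that is, if and only if $(F\otimes-)(X)$ is exact for all $X\in\D$. Proposition \ref{prop key} and symmetry give the last assertion.
\end{proof}

So $\theta$ takes objects of $\DEF^\otimes$ to objects of $\ABEX^\otimes$. We let it act on morphisms and 2-morphisms as $\fun$ does. By the definition of the morphisms of $\DEF^\otimes$, this is a contravariant 2-functor into $\ABEX^\otimes$.

\subsection{The 2-functor $\xi:\ABEX^{\otimes}\to\DEF^{\otimes}$}

\begin{prop}\label{prop Ex}
If $\A\in\ABEX^\otimes$, then $(\Ex(\A,\Ab),\A\lMod,\otimes)$ is an object of $\DEF^\otimes$ and the equivalence $\epsilon_\A$ is symmetric monoidal.
\end{prop}

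\begin{proof}
By Section \ref{sec Day}, $\cC=\A\lMod$ satisfies Assumption \ref{ass}, with $\Cfp=\A\lmod$. Let $E:\A\to\Ab$ be exact and let $f$ be a morphism of $\A$. Naturally in $U\in\A$ we have
\begin{equation}\label{eq hom}
\hom(F_f,E)(U)\cong(F_{f\otimes U},E)\cong\ker E(f\otimes U)\cong E((\ker f)\otimes U).
\end{equation}
The first two isomorphisms come from the adjunction and the Yoneda lemma, and the third from the exactness of $E(-\otimes U)$. The last term is exact in $U$, so $\Ex(\A,\Ab)$ is fp-hom-closed.

Hence Proposition \ref{prop descent} applies. Consider the symmetric monoidal functors
\[\A\to(\A\lmod)^{\mathrm{op}}\to(\A\lmod)\lmod\xrightarrow{\ q\ }\fun(\Ex(\A,\Ab)),\]
of which the first two are Yoneda embeddings. Their composite sends $A$ to the functor $E\mapsto((A,-),E)\cong E(A)$, so it is isomorphic to $\epsilon_\A$. Thus the equivalence $\epsilon_\A$ is symmetric monoidal. The tensor product of $\fun(\Ex(\A,\Ab))$ is then exact because that of $\A$ is, and Proposition \ref{prop descent} gives the exactness criterion.
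\end{proof}

\begin{remark}
The assignment $F_f\mapsto\ker f$ which appears in (\ref{eq hom}) is Auslander's defect \cite{A66}. Its compatibility with tensor products is used in the proof of (\cite{BHP20}, Proposition 1.10).
\end{remark}

Let $H:\A\to\B$ be a morphism of $\ABEX^\otimes$. By naturality, $(H^*)_0\circ\epsilon_\A=\epsilon_\B\circ H$. Since $\epsilon_\A$ and $\epsilon_\B$ are monoidal equivalences, $(H^*)_0$ is monoidal, so $H^*$ is a morphism of $\DEF^\otimes$. Therefore $\xi$ is a contravariant 2-functor, acting on morphisms and 2-morphisms as $\Ex(-,\Ab)$ does.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The functors $\epsilon_\A$ and $\epsilon_\D$ are 2-natural equivalences by Theorem \ref{thm PR}, and all natural transformations are 2-morphisms. So it suffices to show that these functors and their quasi-inverses are morphisms of $\ABEX^\otimes$ and $\DEF^\otimes$ respectively.

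For $\epsilon_\A$ this follows from Proposition \ref{prop Ex}. Let $(\D,\cC,\otimes)\in\DEF^\otimes$. Then
\[(\epsilon_\D)_0\circ\epsilon_{\fun(\D)}=\mathrm{Id}_{\fun(\D)},\]
since the left hand side sends $F$ to the functor $X\mapsto\epsilon_\D(X)(F)=F(X)$, and likewise on morphisms. By Proposition \ref{prop Ex} applied to $\fun(\D)\in\ABEX^\otimes$, the functor $\epsilon_{\fun(\D)}$ is a monoidal equivalence, and hence so is $(\epsilon_\D)_0$. A quasi-inverse $J$ of $\epsilon_\D$ is a morphism of $\DEF$, and $J_0$ is monoidal because it is quasi-inverse to $(\epsilon_\D)_0$. Thus $\epsilon_\D$ and $J$ are morphisms of $\DEF^\otimes$.
\end{proof}

\begin{remark}
Since $\epsilon_\A$ is symmetric monoidal, the same proof works if `monoidal' is replaced by `symmetric monoidal' in the definition of the morphisms of both 2-categories.
\end{remark}

\section{Removing the exactness criterion}\label{sec without}

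Let $\cC$ be as in Assumption \ref{ass}. The correspondence (\cite{W20}, Theorem 3.8), which does not involve the exactness criterion, was not needed above, but it is quickly recovered.

\begin{cor}
A definable subcategory $\D\subseteq\cC$ is fp-hom-closed if and only if the Serre subcategory $\mathsf{S}$ of functors vanishing on $\D$ is a tensor-ideal of $\Cfp\lmod$.
\end{cor}

\begin{proof}
If $\D$ is fp-hom-closed and $G\in\mathsf{S}$, then $q(F\otimes G)\cong qF\otimes qG=0$ for all $F$, by Proposition \ref{prop descent}. Conversely, let $\mathsf{S}$ be a tensor-ideal, $A\in\Cfp$ and $X\in\D$. By Lemma \ref{lem rep}, every $G\in\mathsf{S}$ vanishes at $\hom(A,X)$, so $\hom(A,X)\in\D$.
\end{proof}

Next we see that any fp-hom-closed definable subcategory yields an object of $\DEF^\otimes$ once the objects failing the criterion are discarded.

\begin{cor}
Let $\D\subseteq\cC$ be an fp-hom-closed definable subcategory, for instance $\cC$ itself. The objects of $\D$ which satisfy the exactness criterion form an fp-hom-closed definable subcategory $\D_{\mathrm{ex}}$.
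\end{cor}

\begin{proof}
By (\ref{eq kernel}), $\D_{\mathrm{ex}}$ consists of the common zeros in $\D$ of the finitely presented functors $\ker(F_f\otimes K_g\to F_f\otimes(U,-))$, so it is definable. Let $X\in\D_{\mathrm{ex}}$, $A\in\Cfp$ and $F\in\Cfp\lmod$. Lemma \ref{lem rep} gives
\[(F\otimes-)(\hom(A,X))\cong\big(((A,-)\otimes F)\otimes-\big)(X).\]
By Proposition \ref{prop key} the right hand side is exact, and by the same proposition $\hom(A,X)\in\D_{\mathrm{ex}}$.
\end{proof}

\section{An example}\label{sec example}

\begin{example}
Let $\cC=R\lMod$ for a commutative ring $R$, with tensor product $\otimes_R$. If $f,g:R\to R$ are multiplication by $r$ and $s$, then the group (\ref{eq kernel}) is $(rX\cap sX)/rsX$.

Take $R=k[t]/(t^2)$ for a field $k$, as in (\cite{W20}, Section 5.1). Setting $r=s=t$ shows that $tX=0$ for every $X\in\cC_{\mathrm{ex}}$. Conversely, suppose that $tX=0$. Morphisms into $X$ factor through reduction modulo $t$, so the criterion can be tested on maps $f$ and $g$ of $k$-vector spaces. There it holds, because $\ker(f\otimes g)=\ker(f\otimes U)+\ker(A\otimes g)$. Thus $\cC_{\mathrm{ex}}$ consists of the modules annihilated by $t$.
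\end{example}

\end{document}
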